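# Interactive Effects Panel Data Models with Trending Factors of Any Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Normal inference in panel regressions with interactive effects relies on loadings that are large enough for the factors to be estimated. This paper shows that the loadings can be left completely unrestricted if the factors are persistent, and it determines how much persistence is needed. We propose a closed-form estimator that is asymptotically normal and free of incidental parameters bias, uniformly over all loadings. Under a standard condition on the regressors, it is also equivalent to least squares with observed factors. Neither the number nor the type of the factors has to be known. If the errors are stationary and $T=O(N)$, it suffices that the memory parameters of the factors exceed $1/4$. The threshold is sharp, in that below it no estimator has a uniform limit distribution at the parametric rate. For deterministic trends and unit root factors, $N$ and $T$ may grow at any relative rate and the errors need not be stationary.

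## 1 Introduction

A main attraction of panel data is that they allow one to control for omitted variables that are correlated with the regressors. In large panels this is commonly done with interactive effects, that is, common factors with unit-specific loadings (Pesaran, 2006; Bai, 2009; Moon and Weidner, 2015). In applications the factors usually trend. Bai, Kao and Ng (2009) allow them to have unit roots. Peng, Su, Westerlund and Yang (2025), henceforth PSWY, allow factors and regressors of unknown orders of magnitude, and they find that trends are a "blessing". If the smallest factor has a sum of squares of order $T^{\nu}$, their two bias terms are of orders $(N/T^{\nu})^{1/2}$ and $(T^{2-\nu}/N)^{1/2}$, and both vanish when $\nu$ is large enough.

In that result trends help by making the common component large, and the loadings are assumed to be pervasive. The hard case is a common component that is too small to be estimated (Onatski, 2012) but large enough to bias the slope. Armstrong, Weidner and Zeleneev (2022) show that conventional intervals can then have almost no coverage, and they widen the interval by a bound on the bias. Zhu (2019) proves that some such cost is unavoidable for unrestricted factors. Chen and Freeman (2026) obtain normal inference for weaker factors, but still require them to be detectable. The present paper asks whether trends remain a blessing when nothing is assumed about the loadings. It makes three contributions.

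The first is to answer the question in the affirmative. What matters is the shape of the factor paths rather than their size. We measure shape by a scale-free roughness index $\theta$, the ratio of the variation of the factors within a few long blocks of time to the variation captured by the block means. Let $n=\min\{N,T\}$. If the errors are stationary and $\theta=o(\sqrt n)$, there is a closed-form estimator that is asymptotically normal and correctly centered, uniformly over all loadings. The errors may be non-normal, heteroskedastic across units, and correlated in both dimensions. If $\theta\to0$, their stationarity can be dropped too.

The second contribution is to show that both conditions are necessary. With stationary errors, a uniform limit theory at the parametric rate exists if and only if $\theta=o(\sqrt n)$. With an unrestricted, well-conditioned error covariance, it exists if and only if $\theta\to0$. For a fractionally integrated factor and $T=O(N)$, the first boundary is at memory parameter $d=1/4$. The blessing therefore extends well into the stationary region, but not to ARMA factors.

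The third contribution is a procedure that needs little input. One tuning rule covers polynomial trends, breaks, unit roots and long memory in any combination. The number of factors is not estimated, and no bias term has to be estimated and subtracted. A Wald test is valid under unknown weak serial and cross-sectional correlation. Regressors with idiosyncratic unit roots are also covered, at a loss in rate that can be made arbitrarily slow but cannot be removed.

The estimator combines familiar ingredients. Fixed weighted averages serve as proxies in Pesaran (2006), Fan and Liao (2022), and Juodis and Sarafidis (2022), and regularized proxy regressions appear in Imbens, Kallus and Mao (2021). Smoothness or persistence is used to estimate factors by Kneip, Sickles and Song (2012), and by Lyu and Yuan (2025), who allow weak factors. Ammon, Hartl and Tschernig (2026) study pervasive long-memory factors. Projecting the cross-section on the regressors is due to Higgins (2021). The smallest-eigenvalue correction is of the type studied by Fuller (1977), and it works here because long averages of short-memory errors are nearly uncorrelated with equal variances (Müller and Watson, 2008). The lower bounds use the second moment method for spiked models (see Perry, Wein, Bandeira and Moitra, 2018). To our knowledge, the uniformity over all loadings for persistent factors and the two thresholds are new.

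Section 2 gives the model and the estimator, Section 3 the asymptotic results, and Section 4 the lower bounds. Section 5 concludes. All proofs are in the appendix.

## 2 Model and estimation procedure

We write $\langle A,B\rangle=\operatorname{tr}(A'B)$. The Frobenius, spectral and nuclear norms are $\|A\|$, $\|A\|_2$ and $\|A\|_*$, and $s_j(A)$ is the $j$-th largest singular value. For $i=1,\dots,N$ and $t=1,\dots,T$, the model is
$$y_{i,t}=x_{i,t}'\beta^0+\gamma_i'f_t+\varepsilon_{i,t},$$
with a fixed number $d_x$ of regressors and an unknown number $d_f$ of factors. In terms of $N\times T$ matrices,
$$Y=\sum_{j=1}^{d_x}\beta_j^0X_j+\Gamma F'+E,\tag{2.1}$$
where $\Gamma$ is $N\times d_f$ and $F$ is $T\times d_f$.

Divide the sample period into $k$ consecutive blocks whose lengths differ by at most one. Let $W$ be the $T\times k$ matrix of block indicators, each scaled to unit length, and put $P=WW'$ and $M=I_T-P$. The *roughness* of the factors is
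$$\theta(F)=\sup\left\{\frac{\|Mf\|^2}{\|Pf\|^2}:\ f\in\operatorname{span}F,\ f\neq0\right\},\tag{2.2}$$
with $\theta=0$ if there are no factors. It does not change when the factors are rescaled or rotated.

The procedure uses integers $k$, $r_0$, $r_1$ and a number $\rho>0$. The default choice is
$$k=r_0=\lceil\ln n\rceil,\qquad r_1=n,\qquad \rho=k^2/\sqrt m,\tag{2.3}$$
where $m$ is determined in Step 1.

**Step 1 (Transformation).** Let $M_0$ be the $N\times N$ orthogonal projection that annihilates, for every $j$, the columns of $X_jW$ and the first $r_0$ left singular vectors of $X_j$. Collect the first $r_1$ left singular vectors of each $M_0X_j$, omitting those with singular value zero. Let the $N\times m$ matrix $Q$ be an orthonormal basis of their span. Set $\tilde Y=Q'Y$ and $\tilde X_j=Q'X_j$. Then $m\le d_xn$ and $\tilde X_jW=0$.

**Step 2 (Corrected proxies).** Let $Z=\tilde YW$, let $\hat\lambda$ be the smallest eigenvalue of $Z'Z$, and define
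$$\Pi=Z\,[Z'Z-(1-\rho)\hat\lambda I_k]^{-1}Z'.$$

**Step 3 (Estimation of $\beta^0$).** The estimator is $\hat\beta=\hat H^{-1}\hat h$, where
$$\hat H_{jl}=\langle\tilde X_j,(I_m-\Pi)\tilde X_l\rangle,\qquad \hat h_j=\langle\tilde X_j,(I_m-\Pi)\tilde Y\rangle .$$

**Remark 2.1.** The columns of $Z$ are noisy measurements of the loadings, and they do not involve $\beta^0$. To see where the thresholds come from, take one factor of unit length and $m\asymp n$. A transformed loading vector of squared length $m$ can bias the slope by one standard error, and it is too short to be estimated consistently. Its contribution to $Z'Z$ is $m/(1+\theta)$. The contribution of the errors is of order $m$. Under stationarity, however, the latter is a multiple of $I_k$ up to fluctuations of order $\sqrt m$, and subtracting $\hat\lambda I_k$ removes that multiple. The factor can thus be controlled for when $m/\theta\gg\sqrt m$, although its loadings cannot be estimated.

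## 3 Assumptions and asymptotic results

We treat $X_j$, $\Gamma$ and $F$ as nonrandom. If they are random and independent of the errors, the results hold conditionally on them. All quantities may depend on $(N,T)$, and limits are taken along arbitrary sequences with $n\to\infty$. The constants $c$ and $C$ are positive and do not vary along the sequence. Every statement is therefore uniform over the designs, factors, loadings and error laws that satisfy its conditions. We abbreviate "with probability approaching one" by w.p.a.1.

**Assumption 1 (Errors).** $E=\sum_a\Psi_au_a$, a finite or countable sum. The $\Psi_a$ are nonrandom $N\times T$ matrices with $\|\Psi_a\|_*\le C$. The $u_a$ are independent with mean zero, variance one and $\mathbb Eu_a^6\le C$. For every nonrandom $A$,
$$c\|A\|^2\le\operatorname{Var}\langle A,E\rangle\le C\|A\|^2 .$$

The display says that the covariance matrix of the $NT$ errors is well conditioned. It imposes no pattern on that matrix.

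**Assumption 2 (Short memory and stationarity).** Let $\varepsilon_t$ be the $t$-th column of $E$.

(a) The innovations can be grouped into vectors $u_t$ such that $\varepsilon_t=\sum_{h\ge0}\Xi_{t,h}u_{t-h}$, where $\|\Xi_{t,h}\|_2\le c_h$ and $\sum_h(1+h)c_h\le C$.

(b) $\Xi_{t,h}$ does not depend on $t$.

Assumption 2 is optional. We put
$$\omega=k^{3/2}/\sqrt m\ \text{ if Assumption 2 is imposed},\qquad \omega=1\ \text{ otherwise}.$$
Let $D=\operatorname{diag}(\|\tilde X_1\|,\dots,\|\tilde X_{d_x}\|)$, $A_j=\tilde X_j/\|\tilde X_j\|$ and $\Sigma_X=(\langle A_j,A_l\rangle)_{jl}$.

**Assumption 3 (Identification).** $\|A_j\|_2\le C/\sqrt m$ for all $j$, and $\lambda_{\min}(\Sigma_X)\ge c$.

This condition concerns observed quantities only. It leaves the orders of magnitude of the regressors free. Corollary 3.1 and Remark 3.1 verify it in the leading cases.

**Assumption 4 (Rates).** $d_f\le C$, $k>d_f$, $k^3/m\to0$, $\rho/\omega\to\infty$ and $\rho\,\theta(F)\to0$.

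A suitable $\rho$ exists exactly when $\omega\,\theta(F)\to0$. For fixed $k$, this reads $\theta=o(\sqrt m)$ under Assumption 2 and $\theta\to0$ without it. None of the assumptions involves $\Gamma$.

**Theorem 3.1 (Asymptotic distribution of $\hat\beta$).** *Let Assumptions 1, 3 and 4 hold. Define $\xi_j=\langle A_j,Q'E\rangle$ and $\Omega=\operatorname{Var}\xi$. Then, for every sequence of loadings,*
$$D(\hat\beta-\beta^0)=\Sigma_X^{-1}\xi+o_P(1),\qquad \Omega^{-1/2}\Sigma_XD(\hat\beta-\beta^0)\to_DN(0,I_{d_x}).$$

The loadings may be pervasive, sparse, at the detection threshold, or zero. They may also be chosen in the least favorable way given the regressors and factors.

We next compare $\hat\beta$ with an oracle that observes all the factors in the outcome and the regressors.

**Corollary 3.1 (Oracle efficiency).** *Suppose that $X_j=H_j+V_j$, where:*

- *the rows of the $H_j$ and the columns of $F$ lie in the column span of a matrix $F^*$ with at most $\min\{k,C\}$ columns;*
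- *$\|V_j\|_2\le C\|V_j\|/\sqrt n$;*
- *the Gram matrix of the $V_j/\|V_j\|$ has smallest eigenvalue at least $c$.*

*Take $r_0=k=o(n)$ and $r_1=n$. Then $m\asymp n$, $\|\tilde X_j\|/\|V_j\|\to1$, and Assumption 3 holds. If Assumptions 1 and 4 also hold, then*
$$D\,(\hat\beta-\hat\beta(F^*))=o_P(1),$$
*where $\hat\beta(F^*)$ is least squares with $F^*$ observed and unit-specific coefficients on it.*

The common components $H_j$ may be of any size. The condition on $V_j$ is the usual one for a weakly dependent array, for which $\|V_j\|\asymp\sqrt{NT}$ and $\|V_j\|_2=O(\sqrt N+\sqrt T)$. With independent and identically distributed normal errors, $\hat\beta(F^*)$ is the minimum variance unbiased estimator in the model with $F^*$ observed.

The following lemma translates the roughness condition into time series terms.

**Lemma 3.1 (Roughness of trending factors).** *Let $d_f$ be fixed. Suppose that, for some invertible matrices $C_T$, the process $T^{-1/2}C_T\sum_{t\le xT}f_t$, $x\in[0,1]$, converges weakly to a continuous process whose components are almost surely linearly independent functions. If $k\to\infty$, then $\theta(F)=O_P(\|MFC_T'\|^2)$.*

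The matrix $C_T$ is not used in estimation. When it is diagonal, each factor contributes to $\mathbb E\|MFC_T'\|^2$ as follows.

| Factor | Entry of $C_T$ | Contribution |
|---|---|---|
| $T^ag(t/T)$, $g$ of bounded variation | $T^{-a-1/2}$ | $O(1/k)$ |
| $I(d)$, $d>1/2$ | $T^{-d}$ | $O(k^{-\min\{1,2d-1\}})$ |
| $I(1/2)$ | $T^{-1/2}$ | $O(\ln T)$ |
| $I(d)$, $0\le d<1/2$ | $T^{-d}$ | $O(T^{1-2d})$ |

Here $I(d)$ denotes the fractional filter applied to i.i.d. innovations with mean zero and finite variance, started at $t=1$ when $d\ge1/2$. The last two rows use $\|Mf\|\le\|f\|$. The first two follow by replacing each block mean with the first value in the block. In the second row one uses
$$\mathbb E(f_t-f_s)^2\le CT^{2d-1}(|t-s|/T)^{\min\{1,2d-1\}}.$$
The normalized partial sums converge to fractional Brownian motions (Davydov, 1970; Marinucci and Robinson, 2000). The limits are linearly independent if, for example, the stochastic factors are mutually independent and the functions $g$ are linearly independent in $L^2[0,1]$.

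**Corollary 3.2 (The blessing of trends).** *Let Assumption 1 hold, and let the regressors be as in Corollary 3.1. Let the factors be any fixed collection from the table that satisfies Lemma 3.1. Let $d$ be the smallest memory parameter, with $d=\infty$ if all factors are deterministic. The loadings may be arbitrary functions of the regressors and factors. The conclusions of Theorem 3.1 and Corollary 3.1 hold in each of the following cases:*

*(a) Assumption 2 holds, the tuning is (2.3), and either $d>1/2$, or $d>1/4$ and $T=O(N)$;*

*(b) $d>1/2$, and the tuning is (2.3) with $\rho$ replaced by $\ln k$.*

**Remark 3.1 (Unit root regressors).** Let $d_x=1$ and $r_0=r_1=r\ge k$. By interlacing, the singular values of $\tilde X_1$ lie between $s_{3r}(X_1)$ and $s_{r+1}(X_1)$. Assumption 3 therefore holds with $m=r$ whenever $0<s_{r+1}(X_1)\le Cs_{3r}(X_1)$.

Suppose that the rows of $X_1$ are independent Gaussian random walks. Its singular values are distributed as those of a standard normal matrix whose $j$-th column is multiplied by a number of order $T/j$. Apply the usual bounds for Gaussian matrices (Vershynin, 2018) to the first $j$ columns and to the remaining ones. This gives $s_j(X_1)\asymp\sqrt N\,T/j$ w.p.a.1 when $j\to\infty$ and $j=o(n)$, and adding a matrix of bounded rank does not alter this order. Hence $\hat\beta$ is centered normal at rate $\sqrt N\,T/\sqrt r$. For factors in the first two rows of the table, $r$ may diverge arbitrarily slowly, with $k\to\infty$ and $k^3=o(r)$.

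**Remark 3.2 (Strong short-memory factors).** When $\omega=1$, the proof of Theorem 3.1 does not use the block form of $W$. Any matrix with $k$ orthonormal columns that is independent of the errors is allowed, with $\theta$ defined by (2.2). One may thus enlarge the span of $W$ by factors estimated from the regressors, or from held-out units with independent errors. A short-memory factor that is estimated accurately enough in this way can then be present alongside trending factors of any strength.

For inference, let $J_b$ be the diagonal $T\times T$ matrix that selects block $b$, and define
$$\hat g_{b,j}=\Big\langle\tilde X_jJ_b,\ (I_m-\Pi)\Big(\tilde Y-\sum_l\hat\beta_l\tilde X_l\Big)\Big\rangle,\qquad \hat V=\hat H^{-1}\Big(\sum_{b=1}^k\hat g_b\hat g_b'\Big)\hat H^{-1}.$$
This is a cluster covariance estimator with blocks of time as clusters, as in Bester, Conley and Hansen (2011). It needs no ordering of the units.

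**Theorem 3.2 (Wald test).** *Suppose, in addition to the conditions of Theorem 3.1, that Assumption 2(a) holds and $\max_{j,b}\|A_jJ_b\|\to0$. Then $D\hat VD-\Sigma_X^{-1}\Omega\Sigma_X^{-1}=o_P(1)$. For every matrix $R$ of full row rank,*
$$(\hat\beta-\beta^0)'R'(R\hat VR')^{-1}R(\hat\beta-\beta^0)\to_D\chi^2(\operatorname{rank}R).$$

The extra condition says that no single block dominates. It follows from Assumption 3 if $m\asymp T$ and $k\to\infty$.

## 4 Necessity of the conditions

Let there be one regressor $X$ and one factor $f$. Write $\mathrm{se}=(\operatorname{Var}\langle X,E\rangle)^{1/2}/\|X\|^2$ for the standard deviation of least squares in the absence of factors. Call an estimator $\tilde\beta$ *regular* on a class of models if $(\tilde\beta-\beta^0)/\mathrm{se}$ converges to one and the same distribution along every sequence in the class. The limit need not be normal, centered or efficient.

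Let $\mathcal C(\theta_n)$ be the class with arbitrary slope, arbitrary loadings and $\theta(f)\le\theta_n$, for any given choice of $k$. Call $X$ *flat* if $\|X\|_2\le C\|X\|/\sqrt n$.

**Theorem 4.1 (Impossibility).** *No regular estimator exists in any of the following cases. In (a), (b) and (d), the errors are known to be i.i.d. standard normal.*

*(a) $X$ is flat, and the class is $\mathcal C(\theta_n)$ with $\theta_n\ge c\sqrt n$.*

*(b) $X$ is flat and $T=O(N)$. The factor is a centered stationary Gaussian process with a known spectral density that is square integrable and bounded away from zero. The slope is arbitrary, and the loadings are an arbitrary function of $X$ and $f$.*

*(c) $X$ has zero row sums and $q\to\infty$ nonzero singular values, all equal. The class is $\mathcal C(\theta_n)$ with $\theta_n\ge c$. The errors range over the Gaussian arrays that satisfy Assumption 1 with constants $1/2$ and $15$.*

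*(d) $\lim_{J\to\infty}\limsup_n\sum_{j>J}s_j(X)^2/\|X\|^2=0$, and the class is $\mathcal C(\theta_n)$ with $\theta_n\ge c$.*

Part (b) covers invertible ARMA factors and $I(d)$ factors with $0\le d<1/4$. Together with Corollary 3.2(a), it identifies $1/4$ as the threshold. The loadings used in its proof are proportional to the generalized least squares loadings of the regressor on the factor, which is the ordinary form of confounding. Part (d) covers random walk regressors, and shows that a loss such as that in Remark 3.1 cannot be avoided on $\mathcal C(c)$.

**Corollary 4.1 (Exact thresholds).** *Fix $k\ge2$, let $X$ be flat, and let the constants in Assumptions 1 and 2 admit the error laws in Theorem 4.1.*

*(a) If the errors range over Assumptions 1 and 2, a regular estimator on $\mathcal C(\theta_n)$ exists if and only if $\theta_n=o(\sqrt n)$.*

*(b) If the errors range over Assumption 1, a regular estimator exists if $\theta_n\to0$. For $X$ as in Theorem 4.1(c), it exists only then.*

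*Under either sufficient condition, $\hat\beta$ with a suitable $\rho$ is regular and has a standard normal limit.*

Thus, in these classes, oracle inference is possible as soon as any regular estimator exists.

## 5 Conclusion

Trending factors permit standard inference on the slope however weak they are. With stationary errors and $T=O(N)$, any memory parameter above $1/4$ is enough, and none below it is. With an unrestricted error covariance, the factors must be asymptotically captured by their block means, as deterministic trends and $I(d)$ processes with $d>1/2$ are.

The analysis assumes strictly exogenous regressors, as in PSWY. It leaves open the boundary $d=1/4$ and the exact memory threshold when $T/N\to\infty$. The results are asymptotic, and the tuning rule (2.3) has not been calibrated for small samples.

## References

Ammon, D., T. Hartl and R. Tschernig (2026). Estimation and model selection in factor models with long memory. arXiv:2611.22289.

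Armstrong, T. B., M. Weidner and A. Zeleneev (2022). Robust estimation and inference in panels with interactive fixed effects. arXiv:2210.06639.

Bai, J. (2009). Panel data models with interactive fixed effects. *Econometrica* 77, 1229–1279.

Bai, J., C. Kao and S. Ng (2009). Panel cointegration with global stochastic trends. *Journal of Econometrics* 149, 82–99.

Bester, C. A., T. G. Conley and C. B. Hansen (2011). Inference with dependent data using cluster covariance estimators. *Journal of Econometrics* 165, 137–151.

Chen, K. and H. Freeman (2026). Linear regression with common unobserved heterogeneity. arXiv:2610.25589.

Davydov, Y. A. (1970). The invariance principle for stationary processes. *Theory of Probability and Its Applications* 15, 487–498.

Fan, J. and Y. Liao (2022). Learning latent factors from diversified projections and its applications to over-estimated and weak factors. *Journal of the American Statistical Association* 117, 909–924.

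Fuller, W. A. (1977). Some properties of a modification of the limited information estimator. *Econometrica* 45, 939–953.

Higgins, A. (2021). Fixed T estimation of linear panel data models with interactive fixed effects. Working paper.

Imbens, G., N. Kallus and X. Mao (2021). Controlling for unmeasured confounding in panel data using minimal bridge functions. arXiv:2108.03849.

Janson, S. (1997). *Gaussian Hilbert Spaces*. Cambridge University Press.

Juodis, A. and V. Sarafidis (2022). A linear estimator for factor-augmented fixed-T panels with endogenous regressors. *Journal of Business & Economic Statistics* 40, 1–15.

Kneip, A., R. C. Sickles and W. Song (2012). A new panel data treatment for heterogeneity in time trends. *Econometric Theory* 28, 590–628.

Lyu, Z. and M. Yuan (2025). Weak factor analysis via temporally weighted PCA. arXiv:2508.15675.

Marinucci, D. and P. M. Robinson (2000). Weak convergence of multivariate fractional processes. *Stochastic Processes and Their Applications* 86, 103–120.

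Moon, H. R. and M. Weidner (2015). Linear regression for panel with unknown number of factors as interactive fixed effects. *Econometrica* 83, 1543–1579.

Müller, U. K. and M. W. Watson (2008). Testing models of low-frequency variability. *Econometrica* 76, 979–1016.

Onatski, A. (2012). Asymptotics of the principal components estimator of large factor models with weakly influential factors. *Journal of Econometrics* 168, 244–258.

Peng, B., L. Su, J. Westerlund and Y. Yang (2025). Interactive effects panel data models with general factors and regressors. *Econometric Theory* 41. Results are quoted from arXiv:2111.11506.

Perry, A., A. S. Wein, A. S. Bandeira and A. Moitra (2018). Optimality and sub-optimality of PCA I: Spiked random matrix models. *Annals of Statistics* 46, 2416–2451.

Pesaran, M. H. (2006). Estimation and inference in large heterogeneous panels with a multifactor error structure. *Econometrica* 74, 967–1012.

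Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Zhu, Y. (2019). How well can we learn large factor models without assuming strong factors? arXiv:1910.10382.

# Appendix

## A.1 Notation

Put $\tilde E=Q'E=\sum_a\Phi_au_a$ with $\Phi_a=Q'\Psi_a$. This $m\times T$ matrix inherits Assumptions 1 and 2. In particular, for every $A$,
$$\sum_a\langle A,\Phi_a\rangle^2\le C\|A\|^2.\tag{A.1}$$
Since $\tilde X_jW=0$, we have $Z=G+U$, where $G=Q'\Gamma F'W$ and $U=\tilde EW$. Define
$$S=G'G+\rho mI_k,\qquad \bar G=GS^{-1/2},$$
$$K=[Z'Z-(1-\rho)\hat\lambda I_k]^{-1},\qquad\Delta=Z'U-(1-\rho)\hat\lambda I_k .$$
Whatever the loadings, $\|\bar G\|_2\le1$, $\operatorname{rank}\bar G\le d_f$ and $\|S^{-1/2}\|_2\le(\rho m)^{-1/2}$. Under Assumption 4, eventually $k^{3/2}/\sqrt m\le\omega\le1$, and $k=o(\rho m)$.

We write $\mathrm{TV}$ for total variation distance and $\iota=T^{-1/2}(1,\dots,1)'$. Note that $P\iota=\iota$.

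## A.2 Outline of the proofs

Lemma A.1 bounds quadratic and cubic forms in the errors. Lemma A.2 shows that $K^{-1}$ dominates a multiple of $S$, so that the loadings enter the bounds only through $\bar G$. Lemma A.3 uses this to show that the score of $\hat\beta$ equals the score without factors up to a negligible remainder. The results of Section 3 follow.

For Section 4, Lemma A.4 shows that a regular estimator forces models whose slopes differ by $h$ standard errors to be at distance at least of order $h$. We then construct such models at smaller distance, using Lemma A.5 in three cases and a direct calculation in the fourth.

## A.3 Auxiliary lemmas

**Lemma A.1.** *Let Assumption 1 hold. Let $g\in\mathbb R^m$ and $v,w\in\mathbb R^T$ be nonrandom unit vectors, and let $A$ be a nonrandom $m\times T$ matrix with $\|A\|_2\le1$. Then:*

*(a) $cm\le\mathbb E\|\tilde Ew\|^2\le Cm$ and $\operatorname{Var}(w'\tilde E'\tilde Ev)\le Cm$;*

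*(b) $\operatorname{Var}(g'\tilde EA'\tilde Ew)\le Cm$ and $|\mathbb E\,g'\tilde EA'\tilde Ew|\le Cm\omega$;*

*(c) $\mathbb E(w'\tilde E'\tilde EA'\tilde Ev)^2\le Cm^2$;*

*(d) $\|\mathbb E(\tilde E'\tilde E)W-m\sigma^2W\|_2\le Cm\omega$ for some number $\sigma^2$.*

**Lemma A.2.** *Under Assumptions 1 and 4, $\hat\lambda>0$ w.p.a.1, and*
$$\|S^{1/2}KS^{1/2}\|_2=O_P(1),\qquad\|S^{-1/2}\Delta\|_2=O_P(\sqrt{\rho m}).$$

**Lemma A.3.** *Define the linear functional*
$$\mathcal R(A)=\langle A,(I_m-\Pi)(Q'\Gamma F'+\tilde E)\rangle-\langle A,\tilde E\rangle .$$
*Under Assumptions 1 and 4, uniformly over nonrandom $A$ with $AW=0$ and $\|A\|_2\le1$,*
$$\mathcal R(A)=O_P\Big(\sqrt{\rho\theta m}+\omega\sqrt{m/\rho}+k^{3/2}(1+1/\rho)\Big)=o_P(\sqrt m).$$

**Lemma A.4.** *If a regular estimator exists, there is a $\kappa>0$ with the following property. Fix $h\in(0,1]$. Let $\mathbb P_0$ and $\mathbb P_1$ be mixtures of models in the class, one with slope $0$ and the other with slope $h/\|X\|$, over which $\|X\|\,\mathrm{se}\to1$ uniformly. Then $\liminf\mathrm{TV}(\mathbb P_0,\mathbb P_1)\ge\kappa h$.*

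**Lemma A.5.** *Let $z\sim N(0,I_q)$, and let $E$ be an independent $N\times T$ standard normal matrix. For nonrandom $L$ ($N\times q$), $V$ ($T\times q$) and $f_0\in\mathbb R^T$, put*
$$\mu(z)=LV'-Lz\,(Vz+f_0)',\qquad\delta=\|L'L\|\,(\|V'V\|+\|f_0\|^2).$$
*The laws of $\mu(z)+E$ and $E$ are at total variation distance at most $C\delta$, where $C$ is an absolute constant.*

## A.4 Proofs of auxiliary lemmas

**Proof of Lemma A.1.** Write $e=\operatorname{vec}\tilde E=\Phi u$, where $\|\Phi\|_2\le C$ by (A.1). Independence and bounded fourth moments give, for every matrix $R$,
$$\operatorname{Var}(e'Re)\le C\|\Phi'R\Phi\|^2\le C\|R\|^2.\tag{A.2}$$
The forms in (a) and (b) have $\|R\|^2=m$ and $\|R\|^2=\|A\|^2\le m$, respectively. This proves both variance bounds. The bounds on $\mathbb E\|\tilde Ew\|^2$ follow by applying Assumption 1 to each coordinate. Likewise $\mathbb E\|A\tilde E'g\|^2\le C\|A\|^2\le Cm$. Therefore
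$$\|\mathbb E\tilde E'\tilde E\|_2\le Cm,\qquad\|\mathbb E\tilde EA'\tilde Ew\|\le Cm,\tag{A.3}$$
the second by the Cauchy–Schwarz inequality. This proves (b) and (d) for $\omega=1$, with $\sigma^2=0$.

Now impose Assumption 2. The columns $\tilde\varepsilon_t$ of $\tilde E$ satisfy
$$\|\mathbb E\tilde\varepsilon_t\tilde\varepsilon_s'\|_2\le\pi_{|t-s|},\qquad\pi_h=\sum_ic_ic_{i+h},\qquad\sum_h(1+h)\pi_h\le C,\tag{A.4}$$
for which part (a) of the assumption suffices. With $a_t$ the columns of $A$,
$$|\mathbb E\,g'\tilde EA'\tilde Ew|\le\sum_{t,s}\pi_{|t-s|}\|a_t\||w_s|\le C\|A\|\le C\sqrt m\le Cm\omega .$$

By stationarity, the $(t,s)$ entry of $\mathbb E\tilde E'\tilde E$ is $m\psi(t-s)$ with $|\psi(h)|\le\pi_{|h|}$. Set $\sigma^2=\sum_{h\in\mathbb Z}\psi(h)$. A unit vector $w\in\operatorname{span}W$, extended by zero to $\mathbb Z$, is constant on blocks. Its squared first differences therefore sum to at most $Ck/T$. A shift by $h$ thus changes it by at most $C|h|\sqrt{k/T}$ in norm. It follows that
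$$\|\mathbb E(\tilde E'\tilde E)w-m\sigma^2w\|\le Cm\sqrt{k/T}\sum_h|h|\pi_{|h|}\le Cm\omega,$$
because $m\le d_xT$. This completes (b) and (d).

For (c), we may assume that there are finitely many innovations. The general case follows by Fatou's lemma, since truncation preserves the upper bounds used below. The form equals $\sum_{a,b,l}t_{abl}u_au_bu_l$ with $t_{abl}=(\Phi_aw)'\Phi_bA'\Phi_lv$. Sort the terms according to which indices coincide, and center $u_a^2$ and $u_a^3$. Products of centered variables over different index sets are uncorrelated. The second moment is therefore at most a constant times
$$\sum_{a,b,l}t_{abl}^2+\sum_l\Big(\sum_a(t_{aal}+t_{laa}+t_{ala})\Big)^2+\Big(\sum_a|t_{aaa}|\Big)^2 .$$
Recall that $\sum_a\|\Phi_aw\|^2\le Cm$, and likewise for $v$. By (A.1), $\sum_bt_{abl}^2\le C\|\Phi_aw\|^2\|\Phi_lv\|^2$, so the first term is $O(m^2)$. Since $\|\Phi_a\|_2\le C$, we have $|t_{aaa}|\le C\|\Phi_aw\|\|\Phi_av\|$, so the third term is $O(m^2)$. The inner sum in the second term is the inner product of $\Phi_l$ with
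$$A\,\mathbb E(\tilde E'\tilde E)wv'+\mathbb E(\tilde EA'\tilde Ev)\,w'+\mathbb E(\tilde Ewv'\tilde E')A .$$
The first two matrices have norm $O(m)$ by (A.3). The last has norm $O(\sqrt m)$, because $\|\mathbb E\tilde Ewv'\tilde E'\|_2\le C$. By (A.1), the second term is $O(m^2)$ too. ∎

**Proof of Lemma A.2.** By Lemma A.1(a) and (d),
$$\|U'U-\mathbb EU'U\|=O_P(k\sqrt m),\qquad\|U'U-m\sigma^2I_k\|_2=O_P(m\omega).$$
Let $P_G$ project on the column space of $G$. Its rank is bounded, so $\|P_GU\|^2=O_P(k)$. In the positive semidefinite order,
$$Z'Z\succeq Z'(I_m-P_G)Z=U'U-U'P_GU .$$
Hence $\hat\lambda\ge\lambda_{\min}(U'U)-O_P(k)$. Since $k>d_f$, some unit vector $a$ has $Ga=0$, and so $\hat\lambda\le\|Ua\|^2\le\lambda_{\max}(U'U)$. The eigenvalues of $\mathbb EU'U$ lie in $[cm,Cm]$, and $k\sqrt m=o(m)$. Consequently,
$$\|U'U-\hat\lambda I_k\|_2=O_P(m\omega)=o_P(\rho m),\qquad cm/2\le\hat\lambda\le2Cm\ \text{ w.p.a.1}.\tag{A.5}$$
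Moreover,
$$\|\bar G'U\|\le\|P_GU\|=o_P(\sqrt{\rho m}).\tag{A.6}$$

Now write
$$K^{-1}=(G'G+\rho\hat\lambda I_k)+(G'U+U'G)+(U'U-\hat\lambda I_k),$$
and multiply by $S^{-1/2}$ on both sides. The first term becomes at least $\min\{1,\hat\lambda/m\}I_k$. The other two become $o_P(1)$ in spectral norm by (A.5) and (A.6). This proves the first bound. The second follows from the same two displays and
$$\Delta=G'U+(U'U-\hat\lambda I_k)+\rho\hat\lambda I_k .\qquad∎$$

**Proof of Lemma A.3.** We may take $F$ to have full column rank. Since $\theta<\infty$, the matrix $F'PF$ is invertible. Define
$$B=W'F(F'PF)^{-1}F'M,$$
with $B=0$ if there are no factors. Then $F'WB=F'M$, $\operatorname{rank}B\le d_f$ and $\|B\|_2^2=\theta$. As $A=AM$,
$$\mathcal R(A)=\langle AB',(I_m-\Pi)G\rangle-\langle A,\Pi\tilde E\rangle.\tag{A.7}$$

Consider the first term. From $Z'G=K^{-1}-\Delta$ we obtain the identity
$$(I_m-\Pi)G=GK\Delta+U(K\Delta-I_k).$$
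Lemma A.2 gives
$$\|GK\Delta\|_2\le\|\bar G\|_2\|S^{1/2}KS^{1/2}\|_2\|S^{-1/2}\Delta\|_2=O_P(\sqrt{\rho m}),$$
and in the same way $\|K\Delta\|_2=O_P(1)$. The nonrandom matrix $AB'$ has bounded rank and spectral norm at most $\sqrt\theta$. Thus $\|AB'\|_*=O(\sqrt\theta)$, and $\|U'AB'\|_*=O_P(\sqrt{k\theta})$ by (A.1). The first term in (A.7) is bounded by
$$\|AB'\|_*\|GK\Delta\|_2+\|U'AB'\|_*\|K\Delta-I_k\|_2=O_P(\sqrt{\rho\theta m}).$$

The second term in (A.7) is $\operatorname{tr}(KZ'\tilde EA'Z)$. By Lemma A.2, it is at most $O_P(1)$ times the nuclear norm of $S^{-1/2}Z'\tilde EA'ZS^{-1/2}$. Substituting $Z=G+U$ gives four $k\times k$ matrices. We use the fact that a $k\times k$ matrix whose entries have second moments at most $\tau^2$ has nuclear norm $O_P(k^{3/2}\tau)$.

1. The entries of $\bar G'\tilde EA'\bar G$ have bounded second moments. Its nuclear norm is $O_P(k^{3/2})$.

2. Because $AW=0$, the mean of $U'\tilde EA'\bar G$ equals $[\mathbb E(\tilde E'\tilde E)W-m\sigma^2W]'A'\bar G$. It has bounded rank, and spectral norm $O(m\omega)$ by Lemma A.1(d). The entries have variance $O(m)$ by Lemma A.1(a). After multiplication by $S^{-1/2}$, the nuclear norm is $O_P(\omega\sqrt{m/\rho}+k^{3/2}/\sqrt\rho)$.

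3. The same bound holds for $\bar G'\tilde EA'US^{-1/2}$, by Lemma A.1(b).

4. By Lemma A.1(c), $S^{-1/2}U'\tilde EA'US^{-1/2}$ has nuclear norm $O_P(k^{3/2}/\rho)$.

Adding these gives the stated order. It is $o(\sqrt m)$ because $\rho\theta\to0$, $\omega^2/\rho\le\omega/\rho\to0$, $k^3/m\to0$ and $k^{3/2}/(\rho\sqrt m)\le\omega/\rho$. ∎

**Proof of Lemma A.4.** Choose $a$ such that the limit law gives mass at least $1/2$ to $[-a,a]$. Cover this set by at most $(2a+2)/h$ intervals $(x,x+h]$ whose endpoints are not atoms. One of them has mass at least $\kappa h$, where $\kappa=1/(4a+4)$. Convergence along every sequence is uniform at continuity points, and so it passes to mixtures. The probabilities of the event $\{\|X\|\tilde\beta\le x+h\}$ under the two mixtures therefore differ in the limit by the mass of $(x,x+h]$. ∎

**Proof of Lemma A.5.** We may assume $\delta\le1$. We use two standard facts about a polynomial $p$ of degree at most two in normal variables (Janson, 1997, Chapters 5 and 6). Its $L^4$ and $L^8$ norms are at most a constant times its $L^2$ norm. Also, $\mathbb Ee^{2|p|}\le C$ when its $L^2$ norm is below a small absolute constant.

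Let $\tilde z$ be an independent copy of $z$, and put $p=\langle\mu(z),\mu(\tilde z)\rangle$. With $R=L'\mu(z)V$,
$$p=\operatorname{tr}R-\tilde z'R\tilde z-\tilde z'L'\mu(z)f_0 .$$
Given $z$, this is a centered polynomial of degree two in $\tilde z$. Its $L^2$ norm is at most $C\tau(z)$, where $\tau(z)=\|L'\mu(z)\bar V\|$ and $\bar V=(V,f_0)$. Writing $\bar z=(z',1)'$, we have
$$\tau(z)\le\|L'L\|\|\bar V'\bar V\|+\|L'Lz\|\|\bar V'\bar V\bar z\|,\qquad\|\bar V'\bar V\|\le\|V'V\|+\|f_0\|^2 .$$
Hence $\mathbb E\tau(z)^4\le C\delta^4$ and $\mathbb Ep^4\le C\delta^4$.

Let $\chi$ and $\tilde\chi$ be the indicators of $\tau(z)\le c_0$ and $\tau(\tilde z)\le c_0$, where $c_0$ is small enough that $\mathbb E\chi e^{2|p|}\le C$. Put $\pi=\mathbb E\chi$, so that $1-\pi\le C\delta^4$. Consider the truncated likelihood ratio
$$\ell=\mathbb E_z\big[\chi\exp\{\langle\mu(z),E\rangle-\|\mu(z)\|^2/2\}\big].$$
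It has mean $\pi$, and
$$\mathbb E\ell^2=\mathbb E\,\chi\tilde\chi e^p\le\pi^2+\mathbb E\,\chi\tilde\chi p+\mathbb E\,\chi p^2e^{|p|}.$$
Since $\mathbb E(p\mid z)=0$, the middle term equals $-\mathbb E\,\chi(1-\tilde\chi)p$. By the Cauchy–Schwarz inequality, it is $O(\delta^3)$ and the last term is $O(\delta^2)$. The distance is thus at most $(\operatorname{Var}\ell)^{1/2}+1-\pi\le C\delta$. ∎

## A.5 Proofs of main results

**Proof of Theorem 3.1.** When $\hat\lambda>0$, the nonzero eigenvalues of $\Pi$ are $x/(x-(1-\rho)\hat\lambda)$, where $x\ge\hat\lambda$ runs over the eigenvalues of $Z'Z$. Hence
$$\|\Pi\|_*\le k(1+1/\rho)=o(m).\tag{A.8}$$
By Assumption 3, $|\langle A_j,\Pi A_l\rangle|\le C\|\Pi\|_*/m$. Therefore $D^{-1}\hat HD^{-1}=\Sigma_X+o_P(1)$.

The $j$-th entry of $D^{-1}\hat H(\hat\beta-\beta^0)$ is $\xi_j+\mathcal R(A_j)$. As $A_jW=0$ and $\|A_j\|_2\le C/\sqrt m$, Lemma A.3 gives $\mathcal R(A_j)=o_P(1)$. This proves the expansion.

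The eigenvalues of $\Omega$ are bounded above and away from zero by Assumptions 1 and 3. In $\xi_j=\sum_a\langle A_j,\Phi_a\rangle u_a$, each coefficient is at most $\|A_j\|_2\|\Phi_a\|_*\le C/\sqrt m$. Lyapunov's theorem and the Cramér–Wold device give $\Omega^{-1/2}\xi\to_DN(0,I_{d_x})$. ∎

**Proof of Corollary 3.1.** With $r_1=n$ we have $Q\tilde X_j=M_0X_j$. Since $\operatorname{rank}H_j\le k$,
$$\|M_0X_j\|_2\le s_{k+1}(X_j)\le\|V_j\|_2 .$$
The matrix $M_0X_j-V_j=M_0H_j-(I_N-M_0)V_j$ thus has spectral norm at most $2\|V_j\|_2$, and its rank is $O(k)$. It follows that
$$\|M_0X_j-V_j\|\le C\sqrt{k/n}\,\|V_j\|=o(\|V_j\|).$$
This gives $\|\tilde X_j\|/\|V_j\|\to1$, $\|A_j\|_2\le C/\sqrt n$ and the eigenvalue condition on $\Sigma_X$. Also $1=\|A_j\|^2\le m\|A_j\|_2^2$, so $cn\le m\le d_xn$. Assumption 3 follows.

The oracle uses the regressors $X_jM_{F^*}=V_jM_{F^*}$, where $M_{F^*}$ annihilates $F^*$. These too differ from $V_j$ by $o(\|V_j\|)$ in norm. The normalized Gram matrices of the two estimators therefore differ by $o(1)$. By Assumption 1, their normalized scores differ by $o_P(1)$. The expansion in Theorem 3.1 completes the proof. ∎

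**Proof of Lemma 3.1.** Denote the partial sum process by $\zeta_T$ and its limit by $\zeta$. If $t$ is the endpoint of a block, the indicator of $\{1,\dots,t\}$ lies in $\operatorname{span}W$ and has length at most $\sqrt T$. Thus $\|PFC_T'a\|\ge|a'\zeta_T(t/T)|$ for every $a$. The rescaled endpoints become dense in $[0,1]$, and $\zeta$ is continuous. Therefore
$$\inf_{\|a\|=1}\ \max_{\text{endpoints }t}|a'\zeta_T(t/T)|\ \to_D\ \inf_{\|a\|=1}\sup_x|a'\zeta(x)|.$$
The limit is almost surely positive, by linear independence and compactness. Hence the reciprocal of the smallest singular value of $PFC_T'$ is $O_P(1)$, and the claim follows from (2.2). ∎

**Proof of Corollary 3.2.** In (a), $\rho/\omega=\sqrt k\to\infty$ and $\rho\asymp(\ln n)^2/\sqrt n$. If $d>1/2$, the table gives $\theta=O_P(1)$. If $d>1/4$ and $T=O(N)$, it gives $\theta=O_P(n^{1/2-a})$ for some $a>0$. In (b), $\rho=\ln k\to\infty$ and $\theta=O_P(k^{-a})$ for some $a>0$. In every case there is a nonrandom $\theta_n$ with $\rho\theta_n\to0$ and $\theta\le\theta_n$ w.p.a.1. On that event the uniform results apply conditionally on the regressors and factors. ∎

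**Proof of Theorem 3.2.** Put $\xi_{b,j}=\langle A_jJ_b,\tilde E\rangle$ and $\eta=\max_{j,b}\|A_jJ_b\|^2\to0$. Then
$$(D^{-1}\hat g_b)_j=\xi_{b,j}+\mathcal R(A_jJ_b)-\sum_l\langle A_jJ_b,(I_m-\Pi)A_l\rangle\,[D(\hat\beta-\beta^0)]_l .\tag{A.9}$$
We first show that the squares of the last two terms, summed over $b$, are $o_P(1)$.

For signs $e_1,\dots,e_k$, let $A^e=\sum_be_bA_jJ_b$. Then $A^eW=0$ and $\|A^e\|_2=\|A_j\|_2$. If the signs are independent and symmetric, the Paley–Zygmund inequality shows that $\mathcal R(A^e)^2\ge\frac12\sum_b\mathcal R(A_jJ_b)^2$ with conditional probability at least $1/12$. For each $x>0$, Lemma A.3 then yields
$$\mathbb P\Big(\sum_b\mathcal R(A_jJ_b)^2>2x^2\Big)\le12\max_e\mathbb P(|\mathcal R(A^e)|>x)\to0 .$$
For the last term in (A.9), note that $\sum_b\langle A_jJ_b,A_l\rangle^2\le\eta$. Also, by (A.8),
$$\sum_b|\langle A_jJ_b,\Pi A_l\rangle|=\max_e\langle A^e,\Pi A_l\rangle\le C\|\Pi\|_*/m=o_P(1).$$

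It remains to show that $\sum_b\xi_b\xi_b'-\Omega=o_P(1)$. The matrices $A_jJ_b$ have disjoint supports for different $b$, so (A.2) gives
$$\operatorname{Var}\Big(\sum_b\xi_{b,j}\xi_{b,l}\Big)\le C\sum_b\|A_jJ_b\|^2\|A_lJ_b\|^2\le C\eta .$$
The mean differs from $\Omega_{jl}$ by the covariances between blocks. At most $2kh$ pairs $(t,s)$ with $|t-s|=h$ lie in different blocks, and each column of $A_j$ has length at most $C/\sqrt m$. By (A.4), the difference is at most $Cm^{-1}k\sum_hh\pi_h\to0$.

This proves consistency. For the Wald statistic, replace $RD^{-1}$ by a matrix with orthonormal rows and the same row space. This leaves the statistic unchanged, and Theorem 3.1 gives the limit. ∎

**Proof of Theorem 4.1.** Suppose that a regular estimator exists, and let $\kappa$ be as in Lemma A.4. Fix a small $h>0$ and put $b=h/\|X\|$.

In (a), (b) and (d), let $\mathbb P_0$ have zero slope and zero loadings. Let $\mathbb P_1$ have slope $b$, loadings $-Lz$ and factor $f=Vz+f_0$, with $z$ standard normal. Under $\mathbb P_1$,
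$$Y=(bX-LV')+\mu(z)+E .$$
Conditioning $z$ on $\theta(f)\le\theta_n$ changes $\mathbb P_1$ in total variation by at most the probability of the complement. For flat $X$ we use
$$b^2\|X'X\|\le h^2\|X\|_2/\|X\|\le Ch^2/\sqrt n.\tag{A.10}$$

*Part (a).* Let $V$ contain the right singular vectors of $X$ with nonzero singular value, of which there are at most $n$. Take $L=bXV$ and $f_0=t\iota$, where $t^2=8\sqrt n/c$. Then $LV'=bX$. W.p.a.1,
$$\|Mf\|^2\le\|z\|^2\le2n,\qquad\|Pf\|\ge|t+\iota'Vz|\ge t/2,$$
and so $\theta(f)\le c\sqrt n$. By (A.10), $\delta\le Ch^2$ in Lemma A.5. Lemma A.4 now gives $\kappa h\le Ch^2$, which is false for small $h$.

*Part (b).* Let $\Sigma_f$ be the $T\times T$ covariance matrix of the factor. The conditions on the spectral density and Parseval's identity give $\|\Sigma_f^{-1}\|_2\le C$ and $\|\Sigma_f\|\le C\sqrt T\le C\sqrt n$. Take $V=\Sigma_f^{1/2}$, $L=bX\Sigma_f^{-1/2}$ and $f_0=0$. Then $f$ has the prescribed law, the loadings are $-bX\Sigma_f^{-1}f$, and $LV'=bX$. Again $\delta\le Ch^2$ by (A.10), and we reach the same contradiction.

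*Part (d).* Let $V$ contain the first $J$ right singular vectors of $X$, with $J$ fixed so that eventually $\|X-XVV'\|\le\kappa\|X\|/2$. Take $L=bXV$ and $f_0=h^{-1/4}\iota$. The shift $bX-LV'$ changes the law by at most $\kappa h/2$ in total variation. We have $\theta(f)\le c$ unless $\|z\|$ exceeds a constant times $h^{-1/4}$, an event of probability $o(h)$ as $h\to0$. Finally, $\delta\le h^2(\sqrt J+h^{-1/2})$. Thus $\kappa h\le\kappa h/2+o(h)$, a contradiction.

*Part (c).* Here the error covariance is chosen to conceal the factor. Write $X=\tau LV'$, where $L$ and $V$ have $q$ orthonormal columns and $V'\iota=0$. Put $\eta=1/(1+c)$ and $\alpha=h^2/(1-\eta)$, and take $h$ small enough that $\alpha\le1/2$.

Under $\mathbb P_0$ the slope is $b$, the loadings are zero, and the errors form a standard normal matrix $E_0$. Under $\mathbb P_1$ the slope is zero, $u$ is uniform on the unit sphere of $\mathbb R^q$, and
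$$f=\sqrt\eta\,\iota+\sqrt{1-\eta}\,Vu,\qquad\Gamma=\sqrt{\alpha q}\,Lu,\qquad E=E_0-(1-\sqrt{1-\alpha})\,LL'E_0ff'.$$
For every $u$, we have $\theta(f)\le(1-\eta)/\eta=c$. The error covariance has eigenvalues in $[1-\alpha,1]$, and $\|\Psi_a\|_*\le2$. Also $\|X\|^2\mathrm{se}^2=1-\alpha(1-\eta)/q\to1$. Lemma A.4 therefore applies.

The two laws differ only through the $q\times(q+1)$ matrix $L'(Y-bX)(\iota,V)$. Under $\mathbb P_0$ it is standard normal. Under $\mathbb P_1$, given $u$, it has mean
$$\mu_u=\sqrt{\alpha q}\,u\phi_u'-\sqrt{\alpha(1-\eta)/q}\,(0,I_q),\qquad\phi_u=(\sqrt\eta,\sqrt{1-\eta}\,u')',$$
and independent rows with covariance $I-\alpha\phi_u\phi_u'$.

Let $p_0$ be the standard normal density. Let $p_i$ be the density of $N(m_i,I-D_i)$, where $0\preceq D_i\prec I$. Gaussian integration gives
$$\int\frac{p_1p_2}{p_0}=\frac{\exp\{m_1'\Lambda m_2-\tfrac12m_1'\Lambda D_2m_1-\tfrac12m_2'D_1\Lambda m_2\}}{\det(I-D_2D_1)^{1/2}},\qquad\Lambda=(I-D_2D_1)^{-1}.$$
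Apply this row by row to two independent draws $u_1,u_2$, with $D_i=\alpha\phi_i\phi_i'$. Write $x=u_1'u_2$ and $r=\phi_1'\phi_2=\eta+(1-\eta)x$. The determinants contribute $(1-\alpha^2r^2)^{-q/2}$, and the exponents sum to
$$\langle\mu_1,\mu_2\rangle+\frac{\alpha^2r\,(\mu_1\phi_2)'(\mu_2\phi_1)-\frac\alpha2(\|\mu_1\phi_2\|^2+\|\mu_2\phi_1\|^2)}{1-\alpha^2r^2}.$$
Here
$$\langle\mu_1,\mu_2\rangle=\alpha qrx-\alpha(1-\eta),\qquad\mu_1\phi_2=\sqrt{\alpha q}\,[ru_1-(1-\eta)u_2/q],$$
and symmetrically for $\mu_2\phi_1$. Substitution yields
$$1+\chi^2(\mathbb P_1,\mathbb P_0)\le e^{-\alpha(1-\eta)+C\alpha^2}\,\mathbb Ee^{qg(x)},\tag{A.11}$$
where
$$g(x)=-\tfrac12\ln(1-\alpha^2r^2)+\frac{\alpha r(x-\alpha r)}{1-\alpha^2r^2}.$$

The density of $x$ is $c_q(1-x^2)^{(q-3)/2}$ on $(-1,1)$, where $c_q/\sqrt{q/2\pi}\to1$. Put $\varphi(x)=g(x)+\frac12\ln(1-x^2)$, and let $x_*$ solve $x=\alpha r$, so that $|x_*|\le\alpha$. Direct evaluation gives
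$$g(x_*)=-\tfrac12\ln(1-x_*^2),\qquad g'(x_*)=\frac{x_*}{1-x_*^2}.$$
Hence $\varphi(x_*)=\varphi'(x_*)=0$. Uniformly in $x$, $g''(x)=2\alpha(1-\eta)+O(\alpha^2)$. Thus $\varphi''\le-v$, where $v=1-2\alpha(1-\eta)-C\alpha^2$ is positive for small $\alpha$. It follows that $\varphi(x)\le-v(x-x_*)^2/2$, and
$$\limsup_q\mathbb Ee^{qg(x)}=\limsup_q\,c_q\int_{-1}^1e^{(q-3)\varphi(x)+3g(x)}dx\le v^{-1/2}e^{3g(x_*)}=e^{\alpha(1-\eta)+O(\alpha^2)}.$$
The terms of order $\alpha$ cancel in (A.11), leaving $\limsup\chi^2\le C\alpha^2$. Therefore $\limsup\mathrm{TV}(\mathbb P_0,\mathbb P_1)\le Ch^2$, which contradicts Lemma A.4 for small $h$. ∎

**Proof of Corollary 4.1.** Under either sufficient condition, $\omega\theta_n\to0$. Choose $\rho$ with $\rho/\omega\to\infty$ and $\rho\theta_n\to0$. Theorem 3.1 and the proof of Corollary 3.1, with $H_1=0$ and $V_1=X$, give
$$\|X\|(\hat\beta-\beta^0)=\langle X,E\rangle/\|X\|+o_P(1),\qquad(\hat\beta-\beta^0)/\mathrm{se}\to_DN(0,1).$$
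If the condition fails, apply Theorem 4.1(a) or (c) along a subsequence. ∎
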